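\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Qs}{\mathscr{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\inject}{\hookrightarrow}

\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hod}{Hod}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}

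\title[Ax--Schanuel for the unipotent Albanese map]{A short proof of Ax--Schanuel for the unipotent Albanese map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, unconditional proof of Hast's Ax--Schanuel theorem for the $p$-adic unipotent Albanese map of a smooth variety. Differentiating one linear relation among $1$-forms shows that an intersection of excess dimension kills a class in first cohomology. The classical Albanese map then supplies the required weakly special subvariety.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a finite extension of $\Q_p$, and let $X$ be a smooth connected $K$-variety of positive dimension with good reduction. Fix a smooth model $\XX/\OO_K$, a point $b \in \XX(\OO_K)$, and an embedding $K \inject \CC$. When $X$ comes from a number field, the Chabauty--Kim method looks for its integral points among the common zeros of certain $p$-adic iterated integrals. In dimension greater than one, it is essential to know that such functions cannot share too many zeros without a geometric reason. Hast \cite[Thm.~1.1]{Hast} proved a theorem of this kind, assuming Klingler's Ax--Schanuel conjecture for variations of mixed Hodge structure. Here we prove it directly, using neither that conjecture nor any other transcendence theorem.

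Write $G = \Pi_n^{\dR}$ for the de Rham fundamental group of $(X, b)$ modulo the $(n+1)$-st term of its lower central series, and $F^0 \subseteq G$ for the subgroup given by the Hodge filtration. On the residue disk $\UU$ of $b$, Kim's \emph{unipotent Albanese map} \cite{Kim} is a rigid analytic map
\[
  j_n\colon \UU \to D := G/F^0.
\]
Its construction is recalled in \S\ref{section:p-adic}. Dimensions and irreducible components of analytic sets are taken in the rigid sense. As in \cite{Hast}, an analytic subset of $\UU$ is said to lie in a subvariety of $X_\CC$ if its $K$-points do. Finally, let $\alpha\colon X_\CC \to A$ be the classical Albanese map based at $b$, where $A$ is a semiabelian variety.

\begin{theorem}
  \label{thm:main}
  Let $n \geq 1$, let $\Gamma \subseteq \UU \times D$ be the graph of $j_n$, and let $V \subseteq X \times D$ be an algebraic subvariety. Suppose that $W$ is an irreducible analytic component of $V \cap \Gamma$ with
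  \begin{equation}
    \label{eqn:codim}
    \codim_{X \times D}(W) < \codim_{X \times D}(V) + \codim_{X \times D}(\Gamma).
  \end{equation}
  Then $\pr_X(W)$ lies in a proper subvariety of $X_\CC$ that is weakly special, in the sense of \cite[Def.~7.1]{Klingler}, for the $n$-th canonical variation of mixed Hodge structure. This subvariety can be taken to be an irreducible component of $\alpha^{-1}(a + B)$, for a point $a \in A$ and a semiabelian subvariety $B \subsetneq A$.
\end{theorem}

This is Hast's theorem with the conjectural hypothesis removed and the last sentence added. Since $\Gamma$ has codimension $\dim D$, inequality \eqref{eqn:codim} is equivalent to
\begin{equation}
  \label{eqn:dim}
  \dim V < \dim W + \dim D.
\end{equation}
The Diophantine applications in \cite{Hast} use the theorem through the following consequence \cite[Cor.~1.2]{Hast}.

\begin{corollary}
  If $Z \subseteq D$ is a closed subvariety of codimension at least $\dim X$, then all but finitely many $K$-points of $j_n^{-1}(Z)$ lie in a finite union of proper weakly special subvarieties.
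\end{corollary}
\begin{proof}
  Take $V = X \times Z$. As $\dim V \leq \dim D$, every component of $V \cap \Gamma \cong j_n^{-1}(Z)$ other than a point satisfies \eqref{eqn:dim}. Only finitely many components have a $K$-point, because $\UU(K)$ lies in an affinoid subdisk.
\end{proof}

All of the transcendence in Theorem \ref{thm:main} comes from the next lemma, in which $K$ may be any field of characteristic zero. For a subfield $E \supseteq K$ of $L = \Frac K[[t_1, \dots, t_r]]$, consider the $E$-linear map
\[
  \rho\colon \Omega_{E/K} \to L^r, \qquad df \mapsto (\partial f/\partial t_1, \dots, \partial f/\partial t_r).
\]

\begin{lemma}
  \label{lemma:key}
  Let $E \subseteq L$ be a finitely generated extension of $K(t_1, \dots, t_r)$, and let $\g$ be a finite-dimensional nilpotent Lie algebra over $K$. Suppose that $\theta \in (\ker \rho) \otimes_K \g$ satisfies $d\theta = \frac12 [\theta, \theta]$. If $\trdeg_K E < r + \dim \g$, then $\lambda(\theta) = 0$ for some nonzero linear form $\lambda\colon \g \to K$ that vanishes on $[\g, \g]$.
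\end{lemma}

The theorem follows from the lemma in two steps.
\begin{enumerate}
  \item Apply the lemma to the differential equation satisfied by $j_n$. The form $\lambda$ gives a nonzero class in $H^1_{\dR}(X)$ that dies on a variety dominating the Zariski closure of $\pr_X(W)$.
  \item Observe that such a variety cannot generate $A$, and that cosets in $A$ cut out weakly special subvarieties.
\end{enumerate}

Klingler's conjecture has been proved by Gao and Klingler \cite{GK} and by Chiu \cite{Chiu1}, using o-minimality, so Hast's theorem is already known unconditionally. The shortest earlier route that we know starts from the theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite[Thm.~A]{BCFN} on principal connections (see \cite{Kowalski} for a recent exposition). They show that, on the Zariski closure of an intersection of excess dimension, the connection form takes values in a proper Lie subalgebra. For a ``sparse'' group they deduce that the differential Galois group drops. One then identifies this group with the algebraic monodromy group, and invokes the normality theorem of Andr\'e and Deligne \cite{Andre} to obtain a weakly special subvariety; see \cite{Chiu2} and also \cite{BT}. It remains to transfer the result from $\CC$ to $K$ as in \cite[\S3]{Hast}. Independently of Hast, Dogra \cite{Dogra} proved a non-density theorem for unlikely intersections of $p$-adic iterated integrals, by calculations modeled on the work of Ax.

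Our proof belongs to the same differential tradition. Differentiating a minimal relation among $1$-forms is Ax's idea \cite{Ax}. Its use for the connection form is due to \cite{BCFN}, from whose argument Lemma \ref{lemma:key} could also be extracted, and formal completions are used for $p$-adic statements in \cite{Dogra}. The simplification here is that, when $\g$ is nilpotent and its basis is suitably ordered, the \emph{first} relation among the components of $\theta$ is already a character of $\g$. A single identity shows both that it is constant and that it kills brackets. Since a character is just a class in $H^1$, we need no foliations, differential Galois groups, normality theorem, or algebraicity theorem for Hodge loci. Nor do we compare $j_n$ with a complex period map.

Lemma \ref{lemma:key} is proved in \S\ref{section:forms}. The second step above is carried out in \S\ref{section:albanese}. The first is carried out in \S\ref{section:p-adic}, which completes the proof of Theorem \ref{thm:main}.

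\section{Linear relations as characters}
\label{section:forms}
In this section, we prove Lemma \ref{lemma:key}. We use the fact that an element of $L$ whose partial derivatives all vanish lies in $K$. This can be read off from its expansion in $K((t_1)) \cdots ((t_r))$.

Choose a basis $e_1, \dots, e_N$ of $\g$ adapted to the lower central series, so that for $i < j$ the bracket $[e_i, e_j]$ is a combination of the $e_k$ with $k > j$. Writing $\theta = \sum_i \theta_i e_i$, we have
\begin{equation}
  \label{eqn:MC}
  d\theta = \sum_{i < j} \theta_i \wedge \theta_j \, [e_i, e_j].
\end{equation}
The vectors $\rho(dt_1), \dots, \rho(dt_r)$ are independent, so $\dim_E \ker \rho \leq \trdeg_K E - r < N$. Hence the $\theta_i$ are linearly dependent over $E$. Take the first relation
\[
  \theta_m = \sum_{i < m} f_i \theta_i \qquad (f_i \in E),
\]
so that $\theta_1, \dots, \theta_{m-1}$ are independent. In terms of the dual basis, put
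\[
  \lambda = e_m^* - \sum_{i < m} f_i e_i^* \colon \g \to E.
\]
Then $\lambda \neq 0$ and $\lambda(\theta) = 0$. By the choice of basis, $\lambda([e_i, e_j]) = 0$ whenever $i < j$ and $j \geq m$. Differentiating the relation and using \eqref{eqn:MC} therefore gives
\begin{equation}
  \label{eqn:key}
  \sum_{i < m} df_i \wedge \theta_i = \lambda(d\theta) = \sum_{i < j < m} \lambda([e_i, e_j]) \, \theta_i \wedge \theta_j.
\end{equation}

Extend $\theta_1, \dots, \theta_{m-1}$ to a basis of $\Omega_{E/K}$, and let $\eta$ be one of the added vectors. The coefficient of $\eta \wedge \theta_i$ is zero on the right of \eqref{eqn:key}, and on the left it is the coefficient of $\eta$ in $df_i$. Thus $df_i$ is a combination of $\theta_1, \dots, \theta_{m-1}$. It follows that $\rho(df_i) = 0$, so $f_i \in K$ and $\lambda$ takes values in $K$.

The left side of \eqref{eqn:key} is now zero. The forms $\theta_i \wedge \theta_j$ on the right are independent, so $\lambda([e_i, e_j]) = 0$ for $i < j < m$ as well.
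\qed

\section{Albanese fibers as weakly special subvarieties}
\label{section:albanese}
In this section, all varieties are over $\CC$, and integral homology is taken modulo torsion. We first recall the definitions and classical facts that we need.

The Albanese variety of a smooth connected variety $X$ is the semiabelian variety $A = \Alb(X) = \Omega^\vee/H_1(X, \Z)$. Here $\Omega$ is the space of logarithmic $1$-forms on a smooth compactification with normal crossings boundary. Integration from $b$ defines a morphism $\alpha\colon X \to A$, which is functorial for pointed varieties and induces an isomorphism on $H_1$ \cite{Iitaka}.

The $n$-th \emph{canonical variation} $\Hs_n$ of Hain and Zucker \cite{HZ} has fiber $\Z\pi_1(X; b, x)/J^{n+1}$ at $x$, where $J$ is the augmentation ideal. It has $\Hs_1$ as a quotient, and $\Hs_1$ is an extension of the constant variation $\Z$ by the constant variation $H_1(X, \Z)$. The only nontrivial step of the Hodge filtration of $\Hs_1$ is
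\begin{equation}
  \label{eqn:F0}
  F^0 \Hs_{1, x} = \ker\Bigl( \Hs_{1, x} \otimes \CC \to \Omega^\vee = \Lie A, \quad \gamma \mapsto \int_\gamma \, \Bigr).
\end{equation}

A variation $\Hs$ has a period map $\varphi_\Hs\colon X \to \Hod^0(X, \Hs)$, whose target is the connected mixed Hodge variety attached to its generic Mumford--Tate group. Consider Hodge morphisms of connected mixed Hodge varieties
\[
  \Hod^0(X, \Hs) \xleftarrow{\ \iota\ } M \xrightarrow{\ \psi\ } M',
\]
a point $y \in M'$, and an irreducible component $C$ of $\iota(\psi^{-1}(y))$. The \emph{weakly special} subvarieties of $X$ are the irreducible components of the sets $\varphi_\Hs^{-1}(C)$ \cite[Def.~7.1]{Klingler}.

We use only the case where $\iota$ is the identity. If $\Qs$ is a quotient variation of $\Hs$, then the generic Mumford--Tate group of $\Hs$ acts on the fiber of $\Qs$ through that of $\Qs$. This gives a Hodge morphism $\psi$ with $\varphi_\Qs = \psi \circ \varphi_\Hs$. Hence the irreducible components of the fibers of $\varphi_\Qs$ are weakly special for $\Hs$.

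\begin{lemma}
  \label{lemma:albanese}
  Let $h\colon T \to X$ be a morphism of smooth connected varieties such that $h^*\colon H^1(X, \CC) \to H^1(T, \CC)$ is not injective. Then $h(T)$ lies in an irreducible component of $\alpha^{-1}(a + B)$, for some $a \in A$ and some semiabelian subvariety $B \subsetneq A$. This component is a proper weakly special subvariety for $\Hs_n$, for every $n \geq 1$.
\end{lemma}
\begin{proof}
  Let $B$ be the image of the homomorphism $\Alb(T) \to A$ induced by $h$, and let $q\colon X \to A/B$ be induced by $\alpha$. Then $h(T)$ lies in a fiber of $q$, and hence in one irreducible component of that fiber. If $\Alb(T) \to A$ were surjective, it would be surjective on $H_1(-, \Q)$, since its kernel has finitely many components. This is contrary to the hypothesis, so $B \neq A$. As $H_1(X, \Z)$ surjects onto $H_1(A/B, \Z) \neq 0$, the map $q$ is nonconstant, and its fibers are proper subvarieties of $X$.

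  Let $\Qs = \Hs_1/H_1(B, \Z)$, a quotient variation of $\Hs_n$. Since $H_1(B, \CC)$ surjects onto $\Lie B$, formula \eqref{eqn:F0} shows that $F^0 \Qs_x$ is the kernel of integration $\Qs_x \otimes \CC \to \Lie(A/B)$. Locally on $X$, a continuous family of paths $\gamma_x$ from $b$ to $x$ gives a flat trivialization
  \[
    \Qs_x \otimes \CC = H_1(A/B, \CC) \oplus \CC \gamma_x.
  \]
  On the first summand, integration is surjective and independent of $x$. It sends $\gamma_x$ to a branch of $\log q(x)$. So in this trivialization $F^0 \Qs_x$ and $\log q(x)$ determine each other. These are local lifts of $\varphi_\Qs$ and $q$ through quotients by discrete groups. Thus $\varphi_\Qs$ and $q$ are constant on the same connected analytic subsets of $X$, and their fibers have the same irreducible components. These components are weakly special by the paragraph before the lemma.
\end{proof}

\section{Ax--Schanuel on a residue disk}
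\label{section:p-adic}
In this section, we return to the notation of the introduction and prove Theorem \ref{thm:main}. The map $j_n$ is built from the following data; see \cite[\S10]{Deligne} and \cite[\S1]{Kim}. (Kim writes out (b) and (c) for curves. The map in \cite{Hast} is given by the same construction in any dimension.)
\begin{enumerate}
  \item[(a)] The de Rham paths starting at $b$ form an algebraic right $G$-torsor $P \to X$ with a flat connection. Twisting by $P$ is a fully faithful functor from representations of $G$ to flat connections on $X$.
  \item[(b)] The Hodge filtration defines an algebraic $F^0$-subtorsor $F^0 P \subseteq P$.
  \item[(c)] Over $\UU$, the Frobenius-invariant path is parallel transport from $b$, a horizontal analytic section $\tau$ of $P$. By definition, $j_n(x) = uF^0$ for any $u \in G$ with $\tau(x) u \in F^0 P$.
\end{enumerate}

Let $V$ and $W$ be as in the theorem, and put $r = \dim W$. We may replace $V$ by its Zariski closure. Give $W$ its reduced structure, and identify it with its isomorphic image $\pr_X(W) \subseteq \UU$. For the basic properties of irreducible rigid spaces, see \cite{Conrad}.

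We may assume that $W$ has a smooth $K$-point $w$. Indeed, it has a smooth point over some finite Galois extension $K'$. The irreducible components of $W_{K'}$ are Galois conjugate, so each has dimension $r$ and contains $W(K)$. We can therefore extend scalars to $K'$, extend the embedding $K \inject \CC$, and replace $W$ by a component.

\subsection{Lifting to the group}
Let $X' \subseteq X$ be an affine open neighborhood of $w$. Since $F^0$ is unipotent, $F^0 P$ has an algebraic section $s$ over $X'$. Regard $G$ as a group of matrices, with Lie algebra $\g$. In the trivialization $s$ the connection is $d + \omega$, where $\omega$ is an algebraic $\g$-valued $1$-form on $X'$ with $d\omega = -\omega \wedge \omega$. Define an analytic map $u\colon \UU \cap X' \to G$ by $s = \tau u$. By (c),
\begin{equation}
  \label{eqn:ode}
  j_n = uF^0 \qquad \text{and} \qquad du = u\omega.
\end{equation}

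Choose regular functions $t_1, \dots, t_r$ on $X'$ that restrict to local parameters of $W$ at $w$. The map $x \mapsto (x, u(x))$ gives a homomorphism
\[
  \OO(X' \times G) \to \widehat{\OO}_{W, w} = K[[t_1, \dots, t_r]].
\]
Its kernel defines an integral closed subvariety $Y \subseteq X' \times G$, whose function field $E$ satisfies $K(t_1, \dots, t_r) \subseteq E \subseteq L$. By the first equation in \eqref{eqn:ode}, $Y$ lies in the preimage of $V$ under $X' \times G \to X \times D$. So \eqref{eqn:dim} gives
\begin{equation}
  \label{eqn:trdeg}
  \trdeg_K E = \dim Y \leq \dim V + \dim F^0 < r + \dim \g.
\end{equation}

\subsection{Producing a cohomology class}
Write $g$ for the matrix coordinate on $G$, and consider the algebraic $\g$-valued forms
\[
  \mu = dg \, g^{-1}, \qquad \nu = g \omega g^{-1}, \qquad \theta = \mu - \nu
\]
on $X' \times G$. We have $d\mu = \mu \wedge \mu$ and $d\nu = \mu \wedge \nu + \nu \wedge \mu - \nu \wedge \nu$, so $d\theta = \theta \wedge \theta = \frac12 [\theta, \theta]$. By the second equation in \eqref{eqn:ode}, $\theta$ vanishes when $u$ is substituted for $g$. That is, $\rho$ kills the restriction of $\theta$ to $Y$.

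In view of \eqref{eqn:trdeg}, Lemma \ref{lemma:key} provides a nonzero character $\lambda$ of $\g$ with $\lambda(\theta) = 0$ in $\Omega_{E/K}$. Since $G$ is unipotent, $\chi = \lambda \circ \log$ is a nonzero homomorphism of algebraic groups $G \to \mathbb{G}_a$. Now $\lambda(\mu) = d\chi$ and $\lambda(\nu) = \lambda(\omega)$, so
\begin{equation}
  \label{eqn:exact}
  \lambda(\omega) = d\chi \quad \text{on the smooth locus $T$ of $Y$.}
\end{equation}

The representation $\left(\begin{smallmatrix} 1 & \chi \\ 0 & 1 \end{smallmatrix}\right)$ of $G$ does not split. By (a), it gives a nonsplit extension of the trivial connection by itself on all of $X$, and hence a nonzero class $c \in H^1_{\dR}(X)$. In the trivialization $s$ this extension has connection matrix $\left(\begin{smallmatrix} 0 & \lambda(\omega) \\ 0 & 0 \end{smallmatrix}\right)$, so $\lambda(\omega)$ represents $c$ on $X'$. If $h\colon T \to X$ is the projection, then \eqref{eqn:exact} says that $h^* c = 0$.

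\subsection{End of the proof}
An element of $E$ that is algebraic over $K$ has vanishing partial derivatives, so it lies in $K$. Hence $T$ is geometrically connected. By Grothendieck's comparison of algebraic de Rham cohomology with singular cohomology \cite{Grothendieck}, the map $h^*\colon H^1(X_\CC, \CC) \to H^1(T_\CC, \CC)$ is not injective. Lemma \ref{lemma:albanese} now places $\overline{h(T)}_\CC$, where the bar denotes Zariski closure in $X$, inside a proper weakly special subvariety of the form stated in the theorem.

Finally, the equations of $\overline{h(T)}$ vanish in $\widehat{\OO}_{W, w}$ by the definition of $Y$. Thus $W \cap \overline{h(T)}$ is a closed analytic subset of $W$ containing a neighborhood of $w$. Since $W$ is irreducible, $W \subseteq \overline{h(T)}$. This proves Theorem \ref{thm:main}.
\qed

\begin{thebibliography}{BCFN21}

\bibitem[And92]{Andre}
Y.~Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. \textbf{82} (1992), 1--24.

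\bibitem[Ax71]{Ax}
J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

\bibitem[BT22]{BT}
B.~Bakker and J.~Tsimerman, \emph{Functional transcendence of periods and the geometric Andr\'e--Grothendieck period conjecture}, arXiv:2208.05182.

\bibitem[BCFN21]{BCFN}
D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag, and J.~Nagloo, \emph{A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.

\bibitem[Chi21a]{Chiu1}
K.~C.~T. Chiu, \emph{Ax--Schanuel for variations of mixed Hodge structures}, arXiv:2101.10968.

\bibitem[Chi21b]{Chiu2}
K.~C.~T. Chiu, \emph{Ax--Schanuel with derivatives for mixed period mappings}, arXiv:2110.03489.

\bibitem[Con99]{Conrad}
B.~Conrad, \emph{Irreducible components of rigid spaces}, Ann. Inst. Fourier \textbf{49} (1999), 473--541.

\bibitem[Del89]{Deligne}
P.~Deligne, \emph{Le groupe fondamental de la droite projective moins trois points}, Galois groups over $\Q$, Math. Sci. Res. Inst. Publ. \textbf{16}, Springer, 1989, 79--297.

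\bibitem[Dog19]{Dogra}
N.~Dogra, \emph{Unlikely intersections and the Chabauty--Kim method over number fields}, arXiv:1903.05032.

\bibitem[GK21]{GK}
Z.~Gao and B.~Klingler, \emph{The Ax--Schanuel conjecture for variations of mixed Hodge structures}, arXiv:2101.10938.

\bibitem[Gro66]{Grothendieck}
A.~Grothendieck, \emph{On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES \textbf{29} (1966), 95--103.

\bibitem[HZ87]{HZ}
R.~M. Hain and S.~Zucker, \emph{Unipotent variations of mixed Hodge structure}, Invent. Math. \textbf{88} (1987), 83--124.

\bibitem[Has19]{Hast}
D.~R. Hast, \emph{Functional transcendence for the unipotent Albanese map}, arXiv:1911.00587.

\bibitem[Iit76]{Iitaka}
S.~Iitaka, \emph{Logarithmic forms of algebraic varieties}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{23} (1976), 525--544.

\bibitem[Kim09]{Kim}
M.~Kim, \emph{The unipotent Albanese map and Selmer varieties for curves}, Publ. Res. Inst. Math. Sci. \textbf{45} (2009), 89--133.

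\bibitem[Kli17]{Klingler}
B.~Klingler, \emph{Hodge loci and atypical intersections: conjectures}, arXiv:1711.09387.

\bibitem[Kow26]{Kowalski}
P.~Kowalski, \emph{The exponential connection and Schanuel's conjecture for power series}, arXiv:2612.50980.

\end{thebibliography}

\end{document}
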